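# Closed-form semiclassical S-matrix for massless matter in dilaton gravity

Claude

*Autonomous unpublished manuscript*

**Abstract.** We compute the semiclassical S-matrix of CGHS dilaton gravity with a reflecting boundary for a massless scalar field and for any number of massless particles. It was previously computed for a single particle. The incoming energy flux defines a positive operator whose eigenvalues $M_a$ add up to the total energy. These eigenvalues are conserved, and the S-matrix, including its phase, is the product of one-particle amplitudes at the energies $M_a$. A black hole forms classically precisely when the largest eigenvalue exceeds the minimal black hole mass $M_{cr}$. Each eigenvalue above $M_{cr}$ suppresses the probability by $\exp[-2\pi(M_a-M_{cr})/\lambda]$, and the total exponent never exceeds the entropy of the classically formed black hole. We then carry out the unitarity test proposed by Fitkevich, Levkov and Sibiryakov. The saddle points connected to classical reflection pass it below the black hole threshold and fail it above.

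## 1 Introduction

Whether black hole evaporation preserves information [1] is ultimately a question about the gravitational S-matrix [2]. Calculations of the Page curve [3] support unitarity, but they give the entropy of the radiation and not the transition amplitudes. Bezrukov, Levkov and Sibiryakov [4] proposed computing the amplitudes directly. For semiclassical initial and final states, the path integral is governed by a complex solution that is flat in both the past and the future. This solution is selected by deforming the real low-energy solutions continuously to high energies.

Fitkevich, Levkov and Sibiryakov [5] applied the method to the Callan–Giddings–Harvey–Strominger (CGHS) model [6] with a reflecting boundary. Its black holes have temperature $\lambda/2\pi$ and minimal mass $M_{cr}$. For one massless particle of energy $M$ they found the amplitude $e^{iS_1(M)}$, with

$$S_1(M)=\frac1\lambda\left[(M_{cr}-M)\log\Big(1-\frac{M+i0}{M_{cr}}\Big)+M\right].\tag{1.1}$$

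Here we omit the phase due to reflection from a static mirror. The probability is $e^{-\Sigma_{BH}(M)}$, where

$$\Sigma_{BH}(M)=\frac{2\pi}{\lambda}\max(M-M_{cr},0)\tag{1.2}$$

is the black hole entropy. They also treated one massive particle. They left open the inclusion of a matter field, which is needed to test unitarity.

We solve this problem for massless matter. Let $dm(s)$ be the energy arriving at advanced time $s$, and define an operator $L$ on $L^2(dm)$ by

$$(L\chi)(s)=\int e^{-\lambda|s-s'|/2}\,\chi(s')\,dm(s').\tag{1.3}$$

Its eigenvalues $M_1>M_2>\dots>0$ sum to the total energy. Our main result is

$$\boxed{\ \hat{\mathcal S}\simeq\exp\Big(i\sum_a S_1(\hat M_a)\Big)\ }\tag{1.4}$$

for any flux and at all energies. The sign $\simeq$ denotes equality of exponents at leading semiclassical order. Thus an arbitrary pulse scatters like a collection of independent particles with energies $M_a$. In a state with definite $M_a$, the probability of complete reflection is

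$$\mathcal P\simeq\exp\Big(-\sum_a\Sigma_{BH}(M_a)\Big).\tag{1.5}$$

For one particle $L$ has a single eigenvalue, equal to the energy, and we recover Eq. (1.1).

We derive the saddle points and their action exactly. As in Refs. [4,5], we assume that the saddle points connected to classical reflection are the ones that determine the amplitude. We do not treat massive matter or loop corrections.

Several ingredients are known. The boundary equations are due to Chung and Verlinde [7]. Fitkevich, Levkov and Zenkevich [8] reduced them to a linear equation, and later studied one-loop effects [9]. Operator constructions of the S-matrix in a related model were proposed in Ref. [10], and the theory without a boundary was solved in Ref. [11].

On the mathematical side, $L$ is the Lax operator of the Camassa–Holm equation [12]. For point particles, the gravitational scattering map turns out to be the discrete-time peakon map of Suris [13], who found its conserved spectrum and its interpolating Hamiltonian. Differentiating the action of such a map with respect to its parameter is also a known device [14]. What we add is the identification with gravity, the treatment of the field, the gravitational action, and the complex solutions above the threshold with their consequences.

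Section 2 describes classical scattering. Section 3 derives the amplitude. Section 4 discusses entropy and unitarity, and Section 5 concludes. The calculations are given in the Appendices.

## 2 The setup

### 2.1 Dilaton gravity with massless matter

The action is

$$S=\int\limits_{\phi<\phi_0}\! d^2x\sqrt{-g}\,\Big\{e^{-2\phi}\big[R+4(\nabla\phi)^2+4\lambda^2\big]-\tfrac12(\nabla f)^2\Big\}+2\!\int\limits_{\phi=\phi_0}\! d\tau\, e^{-2\phi}(K+2\lambda),\tag{2.1}$$

where $\tau$, $K$ and $n^\mu$ denote the proper time, extrinsic curvature and outer normal of the boundary. The boundary conditions are $n\cdot\nabla\phi=\lambda$ and $n\cdot\nabla f=0$. The vacuum is flat, with $\phi=-\lambda r$ and a static boundary at $r_0=-\phi_0/\lambda$.

The minimal black hole mass is $M_{cr}=2\lambda e^{-2\phi_0}$. The semiclassical limit is $e^{2\phi_0}\to0$ with energies of order $M_{cr}$. In derivations we set

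$$\lambda=1,\qquad \zeta\equiv1/M_{cr}.$$

We use the advanced time $s=t+(r-r_0)$ at past null infinity and the retarded time $\tilde s=t-(r-r_0)$ at future null infinity. Tildes always mark outgoing quantities. A static mirror gives $\tilde s=s$.

The incoming matter is either a smooth compactly supported wave $f_{in}(s)$, or $N$ massless particles with energies $E_j>0$ at times $s_1<\dots<s_N$. The energy measure and the symplectic potential are

$$\begin{aligned}\text{field:}&\quad dm=f_{in}'^{\,2}\,ds,&&\vartheta=\int ds\,f_{in}'\,\delta f_{in};\\ \text{particles:}&\quad dm=\sum_jE_j\,\delta(s-s_j)\,ds,&&\vartheta=-\sum_jE_j\,\delta s_j.\end{aligned}\tag{2.2}$$

The total energy is $E=\int dm$. For several fields one sums over the species.

### 2.2 Classical scattering

Introduce Kruskal coordinates $v=e^{s}$ and $w=e^{-\tilde s}$, and let $\sigma$ be a parameter increasing along the boundary. The incoming and outgoing Kruskal momenta are

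$$dk=\frac{dm}{v},\qquad dq=\frac{d\tilde m}{w},\qquad P(\sigma)=\int_\sigma^{\infty}dk,\qquad Q(\sigma)=\int_{-\infty}^\sigma dq.\tag{2.3}$$

Appendix A.1 shows that the field equations reduce to

$$y=w+\zeta P,\qquad \frac1y=v+\zeta Q,\qquad dw=-y^2dv,\qquad dk=y^2dq,\tag{2.4}$$

where $y=d\tau/dv$. The field is carried along unchanged: $f_{out}(\tilde s(\sigma))=f_{in}(s(\sigma))$.

A point particle is a pulse of zero width. It occupies an interval of $\sigma$ on which $v$ and $w$ are constant while $y$ changes from $y^-$ to $y^+$. Equations (2.4) then give $k/y^-=q\,y^+$. This says that the particle has the same energy in the boundary rest frames before and after the collision, which is the reflection law of Ref. [5]. We can therefore treat particles and fields together.

Following Ref. [8], we linearize the problem, but we keep a free spectral parameter $z$:

$$d\varphi_z=\eta_z\,dv,\qquad d\eta_z=-z\,\varphi_z\,dk.\tag{2.5}$$

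The initial conditions are $\varphi_z=v$ and $\eta_z=1$ before the matter arrives. The solution of Eqs. (2.4) is

$$y=\eta_\zeta/\varphi_\zeta,\qquad w=y-\zeta P,\qquad dq=dk/y^2,\tag{2.6}$$

and $\varphi_\zeta=e^{\tau}$. These formulas give the outgoing data in terms of the incoming data.

### 2.3 Conserved masses

The kernel in Eq. (1.3) has a positive Fourier transform and equals one on the diagonal. Hence $L\ge0$ and $\operatorname{Tr}L=E$. In Appendix A.2 we show that

$$D(z)\equiv\eta_z\big|_{\sigma=+\infty}=\det(1-zL)=\prod_a(1-zM_a).\tag{2.7}$$

We also show there that the matter reflects completely if $M_1<M_{cr}$ and forms a black hole if $M_1>M_{cr}$.

At $z=1/M_a$ the function $\varphi_z$ is constant at late times. Denote the modulus of this constant by $e^{\theta_a}$. In Appendix A.3 we prove that reflection acts as

$$\tilde M_a=M_a,\qquad \tilde\theta_a=\theta_a-\log(1-M_a/M_{cr}).\tag{2.8}$$

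So scattering conserves the whole spectrum of $L$, which for a field is an infinite set of charges.

For particles, $M_a$ and $\theta_a$ are action–angle variables (Appendix C.3). The strong sensitivity of near-critical scattering to the initial data, noted in Ref. [8], appears here as the divergence of the shift of $\theta_1$. In the notation of Ref. [13], the map (2.6) has $x_j=-s_j$, $p_j=E_j$ and time step $h=-\zeta$.

## 3 Semiclassical scattering amplitude

### 3.1 Semiclassical method

A semiclassical initial state has the form $e^{iW_i}$. The phase $W_i$ is defined on a Lagrangian surface in the complexified space of incoming data, and $\delta W_i=\vartheta$ on that surface. The final state $e^{iW_f}$ is defined in the same way, with $\delta W_f=\tilde\vartheta$. For example, momentum eigenstates have $W=-\sum E_js_j$, and coherent states fix the positive-frequency part of the field. Free evolution is already factored out, because it leaves the data (2.2) unchanged.

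A saddle point is a solution of Eqs. (2.4) that joins the two surfaces. Its contribution to the amplitude is

$$\mathcal A_{fi}\simeq e^{iS_{tot}},\qquad S_{tot}=I+W_i-W_f.\tag{3.1}$$

Here $I$ is the action (2.1), supplemented as in Ref. [5] by Gibbons–Hawking terms at spatial infinity and on the initial and final slices. Appendix C establishes two identities. The first gives the value of the action:

$$I=M_{cr}\log D(\zeta)+E.\tag{3.2}$$

The second gives its variation with respect to the data and the coupling:

$$\delta I=\tilde\vartheta-\vartheta+X_\zeta\,\delta\zeta,\qquad X_\zeta=-\frac{\log D(\zeta)}{\zeta^2}-\frac{E}{\zeta}.\tag{3.3}$$

Equation (3.3) is the Hamilton–Jacobi relation for evolution in the "time" $\zeta$ with Hamiltonian $-X_\zeta$. At $\zeta=0$ the reflection is trivial and $I=0$. Therefore gravitational scattering is the result of this Hamiltonian evolution from $0$ to $1/M_{cr}$, and $I$ is the action of that evolution.

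The Hamiltonians at different $\zeta$ commute. Indeed, the evolution conserves $D(z)$ by Eq. (2.8), so $\{D(z),X_\zeta\}=0$ on all outgoing data. By time reversal, any data with $\zeta M_1<1$ occur as outgoing data. Any given data satisfy this inequality at small $\zeta$, and analyticity extends the relation to all $\zeta$. Since $\{D(z),E\}=0$ by time translation invariance, we obtain

$$\{D(z),D(z')\}=0,\qquad\{M_a,M_b\}=0.\tag{3.4}$$

The masses $M_a$ can thus be specified simultaneously.

### 3.2 Crossing the black hole threshold

The action has branch points at $M_a=M_{cr}$, and we must determine on which side they are bypassed. The method of Refs. [4,5] adds to the action a term $i\varepsilon\mathcal T_{int}$, where the positive functional $\mathcal T_{int}$ measures the duration of the process. One then sends $\varepsilon\to+0$.

In Appendix B we apply the functional of Ref. [5] to an arbitrary flux. To first order, it shifts each eigenvalue by

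$$\delta M_a=\frac{i\varepsilon}{4}\,M_a^2\;\frac{\int m(s)\,\chi_a^2\,ds}{\int\chi_a^2\,dm}.\tag{3.5}$$

Here $\chi_a$ is the eigenfunction, extended to all $s$ by Eq. (1.3), and $m(s)$ is the energy that has arrived by time $s$. The ratio of integrals is positive. Every eigenvalue therefore moves into the upper half-plane.

We get the same continuation by keeping the data real and taking $\operatorname{Im}\zeta>0$. In this form, regularity of the solutions is easy to prove. Equations (2.5) give

$$\operatorname{Im}\big(\varphi_\zeta^*\,\eta_\zeta\big)=-\operatorname{Im}\zeta\int_{-\infty}^\sigma|\varphi_\zeta|^2\,dk,\tag{3.6}$$

which is negative once any matter has arrived. Hence neither $\varphi_\zeta$ nor $\eta_\zeta$ vanishes, and $y$ stays finite and nonzero. Moreover, $\operatorname{Im}w=\operatorname{Im}y-P\operatorname{Im}\zeta<0$, so the boundary never meets the horizon $w=0$.

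Thus, for every real incoming flux and every $\zeta$ in the upper half-plane, Eq. (2.6) defines a regular solution. It is flat in the future (Appendix A.1) and depends analytically on $\zeta$. The identities (2.8), (3.2) and (3.3) continue analytically with it.

Only the product $\zeta\,dm$ enters Eq. (2.5). Moving $\zeta$ from $0$ to $1/M_{cr}+i0$ is therefore the same as raising the energy continuously from zero, as the method requires.

### 3.3 The result

We have shown that the gravitational amplitude has the same saddle points and the same action as the evolution generated by the commuting Hamiltonians $-X_\zeta$. Consequently,

$$\hat{\mathcal S}\simeq\exp\Big(i\int_0^{\zeta}\hat X_z\,dz\Big),\tag{3.7}$$

where the contour passes above the real axis.

This can be seen directly in a state with definite $M_a$. On a saddle point, the terms $\tilde\vartheta-\vartheta$ in Eq. (3.3) cancel against the variation of $W_i-W_f$. This leaves $dS_{tot}/d\zeta=X_\zeta$, whose right-hand side depends only on the fixed numbers $M_a$.

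The integral is elementary. By Eq. (2.7),

$$\int_0^\zeta X_z\,dz=\sum_a\Big[\Big(\frac1\zeta-M_a\Big)\log(1-\zeta M_a)+M_a\Big]=\sum_aS_1(M_a).\tag{3.8}$$

The series converges because $S_1(M)=O(M^2)$ at small $M$ and $\sum M_a=E$. This proves Eq. (1.4) for the selected saddle points.

Each logarithm with $M_a>M_{cr}$ has imaginary part $-\pi$. Restoring $\lambda$, we find

$$\operatorname{Im}S_{tot}=\frac\pi\lambda\sum_{M_a>M_{cr}}(M_a-M_{cr}),\tag{3.9}$$

which gives Eq. (1.5). For a general initial state, the probability (1.5) is averaged over the distribution of the $M_a$.

In the basis of particle momenta, the action of a saddle point follows from Eqs. (3.1) and (3.2):

$$S_{tot}=\sum_j\big(\tilde E_j\tilde s_j-E_js_j\big)+\frac{M_{cr}}{\lambda}\log\det\Big(1-\frac{L+i0}{M_{cr}}\Big)+\frac E\lambda.\tag{3.10}$$

For $N=1$ we have $\lambda(\tilde s-s)=-\log(1-E/M_{cr})$, and Eq. (3.10) becomes Eq. (1.1). Adding the static mirror phase $-2r_0E$ reproduces the massless action of Ref. [5] exactly.

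## 4 Relation to black hole entropy

### 4.1 Two examples

For two particles separated by a time $\Delta$,

$$M_{1,2}=\tfrac12\Big[E\pm\sqrt{(E_1-E_2)^2+4E_1E_2e^{-\lambda\Delta}}\Big].\tag{4.1}$$

At $\lambda\Delta\ll1$ they act as one particle and $\mathcal P\simeq e^{-\Sigma_{BH}(E)}$. At $\lambda\Delta\gg1$ they scatter independently and $\mathcal P\simeq e^{-\Sigma_{BH}(E_1)-\Sigma_{BH}(E_2)}$. Equation (1.5) covers all separations in between.

Next take a smooth flux of width $2\nu/\lambda$,

$$\frac{dm}{ds}=\frac{\lambda E}{4\nu\cosh^2(\lambda s/2\nu)}.\tag{4.2}$$

It is a limit of compactly supported fluxes, and the series for $D(z)$ in Appendix A.2 converges in this limit. The eigenvalue equation is $-\chi''+\frac{\lambda^2}{4}\chi=\frac{\lambda}{M}\frac{dm}{ds}\chi$, which is the Pöschl–Teller problem. Its spectrum is

$$M_a=\frac{\nu E}{(\nu+a-1)(\nu+a)},\qquad a=1,2,\dots\tag{4.3}$$

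The first $n$ eigenvalues sum to $nE/(n+\nu)$. A state with this spectrum therefore has

$$-\log\mathcal P\simeq\frac{2\pi}{\lambda}\max_{n=0,1,\dots}\ n\Big(\frac{E}{n+\nu}-M_{cr}\Big).\tag{4.4}$$

The black hole threshold is $E=(1+\nu)M_{cr}$. At $\nu=1/2$ this gives $\frac32M_{cr}$, in agreement with the critical soliton of Ref. [8]. The exponent (4.4) tends to $\Sigma_{BH}(E)$ as $\nu\to0$. At any $\nu>0$ and $E>M_{cr}$ it is strictly smaller, so the one-particle law does not carry over to extended pulses.

### 4.2 Comparison with the classical black hole

Let $M_1>M_{cr}$, and let $M_{BH}$ be the mass of the black hole formed in the classical evolution. Part of the matter may escape, so $M_{BH}\le E$. In Appendix D we prove that, for every flux,

$$\sum_a\Sigma_{BH}(M_a)\ \le\ \Sigma_{BH}(M_{BH})\ \le\ \Sigma_{BH}(E).\tag{4.5}$$

Both inequalities are equalities for a single particle.

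This bound is what the entropy interpretation [5,15] requires. The classical black hole should decay into one specified state with probability $e^{-\Sigma_{BH}(M_{BH})}$. The probability (1.5) is summed over final states, so it should be at least as large.

The probability $e^{-\Sigma_{BH}(M_{BH})}$ itself is also contained in our solution. Suppose that the first $N-1$ particles escape classically and the last one forms a black hole. Then $w_j>0$ for $j<N$, while $\eta_\zeta$ changes sign once, on the last particle. Since $\operatorname{Im}w<0$ on the regularized solution,

$$\operatorname{Im}\tilde s_{j<N}=0,\qquad\operatorname{Im}\tilde s_N=\pi/\lambda,\qquad\operatorname{Im}\log D=-\pi.$$

The first $N-1$ outgoing energies are the classical ones, so energy conservation gives $\tilde E_N=M_{BH}$. Equation (3.10) then yields $2\operatorname{Im}S_{tot}=\Sigma_{BH}(M_{BH})$ for this transition.

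### 4.3 Test of unitarity

Reference [5] proposed evaluating $\langle a|\hat{\mathcal S}^\dagger\hat{\mathcal S}|b\rangle$ semiclassically for coherent states of a field, and comparing it with $\langle a|b\rangle$. Equation (1.4) gives the operator in question:

$$\hat{\mathcal S}^\dagger\hat{\mathcal S}\simeq\exp\Big(-\sum_a\Sigma_{BH}(\hat M_a)\Big).\tag{4.6}$$

It equals one in the sector $M_1<M_{cr}$ and is exponentially small in the sector $M_1>M_{cr}$. The test is thus passed below the threshold and failed above it. The sum over outgoing field configurations is already included in Eq. (4.6), so it does not restore the missing probability.

This does not prove that information is lost. Ordinary Hawking evaporation is a loop effect. It lasts a time of order $e^{-2\phi_0}/\lambda$ and lies outside our approximation. Equation (4.6) shows that a unitary S-matrix must contain contributions beyond the saddle points connected to classical reflection. Compare Schoutens, Verlinde and Verlinde [10], whose S-matrix is unitary only after adding a sector hidden from the outside observer.

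## 5 Conclusions

We have extended the semiclassical amplitude of Ref. [5] from one particle to arbitrary massless matter, including a scalar field. The S-matrix is diagonal in the spectrum of the operator (1.3) and factorizes into one-particle amplitudes. The same spectrum determines the classical black hole threshold and the suppression above it. It also bounds the mass of the classical black hole from below.

Two problems remain. Massive particles do not move along null lines, so the reduction (2.4) does not apply to them. More important, loop corrections must change the picture above the threshold if they are to restore unitarity. It would be useful to know whether the masses $M_a$ survive, in deformed form, in the one-loop model of Ref. [9].

## Appendix A. Classical solutions

### A.1 Equations on the boundary

Let $\Omega=e^{-2(\phi-\phi_0)}$. In the Kruskal gauge the line element is $\Omega^{-1}dv\,dw$, and the bulk equations are [6,8]

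$$\partial_v\partial_w\Omega=1,\qquad\partial_v^2\Omega=-\zeta T_{vv},\qquad\partial_w^2\Omega=-\zeta T_{ww}.$$

Here $T_{vv}dv=dk$ and $T_{ww}dw=-dq$. We choose the origin of $v$ and $w$ so that

$$\partial_v\Omega=w+\zeta P,\qquad\partial_w\Omega=v+\zeta Q.\tag{A.1}$$

Then $\Omega\approx vw$ at both null infinities, so $\log v$ and $-\log w$ are the asymptotic times.

On the boundary, $\Omega=1$ and $(\nabla\phi)^2=\partial_v\Omega\,\partial_w\Omega=1$. Setting $y=\partial_v\Omega$ gives the first two of Eqs. (2.4). The condition $d\Omega=0$ gives the third, and hence $d\tau=y\,dv$. Differentiating the first two equations, we get

$$dy=dw-\zeta\,dk,\qquad d(1/y)=dv+\zeta\,dq.\tag{A.2}$$

Together with the third equation these imply $dk=y^2dq$, which is also the reflection law of the field. The resulting Riccati equation, $dy=-y^2dv-\zeta\,dk$ with $y=1/v$ in the past, is solved by Eq. (2.6).

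After all matter has reflected, $P=0$ and $Q$ is constant, so $\Omega=w(v+\zeta Q)+C$. The constant $C$ is $\zeta$ times the mass of this region. On the boundary $w(v+\zeta Q)=y/y=1$, so $C=0$. The region is flat.

### A.2 The determinant and the threshold

Iterating Eq. (2.5) gives

$$\eta_z(\sigma)=\sum_{n\ge0}(-z)^n\!\!\int\limits_{\sigma_1<\dots<\sigma_n<\sigma}\!\! v_1(v_2-v_1)\cdots(v_n-v_{n-1})\,dk_1\cdots dk_n.$$

The integrand equals $\det[\min(v_i,v_j)]$, and $\min(v,v')/\sqrt{vv'}=e^{-|s-s'|/2}$. The sum is therefore the Fredholm series of $\det(1-zL_\sigma)$, where $L_\sigma$ is $L$ restricted to the matter that has arrived by $\sigma$. This proves Eq. (2.7). The nonzero eigenvalues are simple because Eq. (2.5) has a unique solution.

The largest eigenvalue of $L_\sigma$ grows continuously from $0$ to $M_1$.

- If $M_1<M_{cr}$, then $\eta_\zeta>0$ and $y>0$ everywhere. The coordinate $w$ decreases to zero at late times, so it stays positive and all matter escapes.
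- If $M_1>M_{cr}$, then $\eta_\zeta$ vanishes at a point where $P>0$. There $w=-\zeta P<0$, so the boundary has crossed the horizon and a black hole has formed.

### A.3 Conservation of the spectrum

Define

$$g=\zeta\eta_z-z\,y\,\varphi_z,\qquad h=z\,(\eta_z/y-\varphi_z).$$

Equations (2.4), (2.5) and (A.2) give

$$\begin{aligned}dg&=-z\varphi_z\,dw-z\,y\,\eta_z\,dv=h\,dw,\\ dh&=z\big(\zeta\eta_z\,dq-z\varphi_z\,dk/y\big)=z\,g\,dq.\end{aligned}$$

Now set

$$\tilde\varphi_z=\frac{g}{(\zeta-z)\,w},\qquad\tilde\eta_z=\frac{g-wh}{\zeta-z}.$$

These functions satisfy Eq. (2.5) with the outgoing data $\tilde v=1/w$ and $d\tilde k=d\tilde m/\tilde v=w^2dq$.

In the past, $\varphi_z=v$, $\eta_z=1$ and $y=1/v$. Hence $g=\zeta-z$ and $h=0$, which gives the required initial conditions $\tilde\varphi_z=\tilde v$ and $\tilde\eta_z=1$.

In the future $y=w$, so $\tilde\eta_z=\eta_z$. Thus $\tilde D(z)=D(z)$. At $z=1/M_a$ we have $\eta_z=0$ in the future, and then

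$$\tilde\varphi_z=\frac{z\,\varphi_z}{z-\zeta}=\frac{\varphi_z}{1-\zeta M_a}.$$

This proves Eq. (2.8).

## Appendix B. Regularization method

The functional of Ref. [5] is

$$\mathcal T_{int}=\int d^2x\sqrt{-g}\;e^{-4\phi}\,\delta(\phi-\phi_\varepsilon)\,\big[1-(\nabla\phi)^2\big]^2.$$

It is concentrated on a distant shell $r=r_\varepsilon=-\phi_\varepsilon$. We place the shell so far away that all incoming matter crosses it before any outgoing matter does.

Write the line element as

$$-\alpha^2F\,dt^2+dr^2/F,\qquad F=1-\tfrac12\mathcal M(t,r)\,e^{-2r},\qquad r=-\phi.\tag{B.1}$$

Up to boundary terms, the gravitational action plus $i\varepsilon\mathcal T_{int}$ equals

$$\int dt\,dr\;\alpha\,\big[\partial_r\mathcal M+i\epsilon\,\mathcal M^2\,\delta(r-r_\varepsilon)\big],\qquad\epsilon\equiv\varepsilon/4.$$

Varying $\alpha$ and $\mathcal M$ near the shell gives $\partial_r\mathcal M^{-1}=i\epsilon\,\delta(r-r_\varepsilon)$ and $\partial_r(\alpha\mathcal M^2)=0$. The incoming data inside the shell are therefore

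$$m_\epsilon=\frac{m}{1-i\epsilon m},\qquad ds_\epsilon=(1-i\epsilon m)^2\,ds.\tag{B.2}$$

The second crossing changes the outgoing data only by $O(\epsilon)$.

For $z=1/M_a$, the function $\chi=e^{-s/2}\varphi_z$ decays at both ends and obeys

$$d\chi=\chi'\,ds,\qquad d\chi'=\tfrac14\chi\,ds-z\chi\,dm.$$

So $z$ is a stationary value of $\int(\chi'^2+\frac14\chi^2)\,ds\big/\!\int\chi^2dm$. To first order, Eq. (B.2) multiplies $ds$ by $1-2i\epsilon m$ and $dm$ by $1+2i\epsilon m$. Holding $\chi(\sigma)$ fixed, we obtain

$$\begin{aligned}\delta z\int\chi^2dm&=-2i\epsilon\int m\,\big[(\tfrac14\chi^2-\chi'^2)\,ds+z\chi^2dm\big]\\&=-2i\epsilon\int m\,\big[\tfrac12\chi^2ds-d(\chi\chi')\big].\end{aligned}$$

The last term drops out, because

$$\int m\,d(\chi\chi')=-\int\chi\chi'\,dm=-\frac1{2z}\int d\big(\tfrac14\chi^2-\chi'^2\big)=0.$$

Using $\delta M_a=-M_a^2\,\delta z$, we arrive at Eq. (3.5).

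## Appendix C. Computing the action

### C.1 The value

On the dilaton equation, the gravitational bulk Lagrangian equals $2\Box e^{-2\phi}$ [5]. The action thus reduces to surface terms. The term at spatial infinity vanishes as in Ref. [5], since the geometry there is a vacuum solution of mass $E$.

**Matter.** The action of a massless particle vanishes on a null worldline. The scalar action reduces to $\frac12\int dr\,f\,\partial_tf$ on the initial and final slices. This integral vanishes for a compactly supported wave moving in one direction.

**The boundary.** The bulk surface term cancels the term proportional to $\lambda$ in Eq. (2.1), leaving $M_{cr}\int K\,d\tau$. In the coordinates $(v,w)$ the unit tangent is $(1/y,-y)$ and the outer normal is $-(1/y,\,y)$. The extrinsic curvature in the flat metric $dv\,dw$ is therefore $d\log y/d\tau$. The Weyl factor adds $n\cdot\nabla\phi=1$. Hence

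$$K\,d\tau=d\log y+d\tau=d\log\eta_\zeta,$$

and the boundary contributes $M_{cr}\log D(\zeta)$.

**Initial and final slices.** Take slices of constant $t$ in the gauge (B.1). The bulk surface term vanishes because $\phi$ does not depend on $t$. The Gibbons–Hawking term is

$$-2\int\frac{dr}{\sqrt F}\,e^{2r}K=\mp\frac12\int dr\,\frac{\partial_t\mathcal M}{\alpha F^2},$$

with the upper sign on the final slice. The matter is far away, where $\alpha,F\to1$ and $\partial_t\mathcal M=\mp\partial_r\mathcal M$. Each slice therefore contributes $E/2$.

The sum of these contributions is Eq. (3.2).

### C.2 The variation

We take variations at fixed $\sigma$. For the field, let $u(\sigma)$ be the common value of $f_{in}$ and $f_{out}$. Then

$$\vartheta=\int du\,\delta u-\int dm\,\delta s,$$

and similarly for $\tilde\vartheta$. The first term cancels in the difference. For both kinds of matter we thus have

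$$\tilde\vartheta-\vartheta=\int\big(dm\,\delta s-d\tilde m\,\delta\tilde s\big)=\int\big(dk\,\delta v+dq\,\delta w\big).$$

Substitute $v=1/y-\zeta Q$ and $w=y-\zeta P$. The terms with $\delta y$ cancel because $dk=y^2dq$. Define

$$X=\int Q\,dk=\int P\,dq.$$

Its variation is $\delta X=\int(dk\,\delta Q+dq\,\delta P)$, so

$$\tilde\vartheta-\vartheta=-\zeta\,\delta X-2X\,\delta\zeta=\delta(-\zeta X)-X\,\delta\zeta.\tag{C.1}$$

It remains to evaluate $X$. Equations (2.5) and (2.6) give $dk/y=-\zeta^{-1}d\log\eta_\zeta$. Hence

$$E=\int v\,dk=\int\frac{dk}{y}-\zeta X=-\frac{\log D(\zeta)}{\zeta}-\zeta X.$$

Thus $X=X_\zeta$ and $-\zeta X=I$, and Eq. (C.1) becomes Eq. (3.3). The direct calculation of the action in Appendix C.1 and this canonical calculation agree.

### C.3 A check for particles

We use the Stieltjes inversion theorem in the form given in Ref. [16]. It states that the data $E_j>0$, $s_1<\dots<s_N$ correspond one-to-one to the spectral data $M_1>\dots>M_N>0$, $\theta_a\in\mathbb R$.

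With $\{s_j,E_l\}=\delta_{jl}$, the evolution in $\zeta$ reads $d\theta_a/d\zeta=\{\theta_a,X_\zeta\}$. Comparison with Eq. (2.8) gives

$$\frac{M_a}{1-\zeta M_a}=\sum_b\{\theta_a,M_b\}\,\frac{M_b}{1-\zeta M_b}$$

for all small $\zeta$. Therefore $\{\theta_a,M_b\}=\delta_{ab}$.

Each $M_a$ is homogeneous of degree one in the energies $E_j$. By Euler's theorem, $\vartheta$ takes the value $-M_a$ on the Hamiltonian vector field of $M_a$. A state with definite masses thus has $W=-\sum_aM_a\theta_a$. Equations (2.8), (3.1) and (3.2) then give

$$S_{tot}=M_{cr}\log D(\zeta)+E+\sum_aM_a(\tilde\theta_a-\theta_a)=\sum_aS_1(M_a),$$

in agreement with Eq. (3.8).

## Appendix D. Bound on the black hole mass

Let $M_1>M_{cr}$, and let $v_0$ be the point at which the classical boundary first reaches the horizon $w=0$. There $\Omega=1$ and $y=\zeta P$.

Along the horizon $\partial_v\Omega=\zeta P$ by Eq. (A.1), and $\Omega\to\zeta M_{BH}$ at late times. Hence

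$$M_{BH}-M_{cr}=\int_{v>v_0}(v-v_0)\,dk.\tag{D.1}$$

The operator $L$ is unitarily equivalent to the operator with kernel $\min(v,v')$ on $L^2(dk)$. Let $L^*$ be the operator on the same space with kernel $\min(v,v',v_0)$, and let $M_a^*$ be its ordered eigenvalues. It describes a modified pulse in which all the momentum arriving after $v_0$ is moved to $v_0$.

The difference $L-L^*$ has kernel $\min(v-v_0,v'-v_0)$ for $v,v'>v_0$ and vanishes otherwise. It is a positive operator, so $M_a^*\le M_a$ by the min–max principle. By Eq. (D.1), its trace is $M_{BH}-M_{cr}$.

For the modified pulse, $\eta_\zeta$ is unchanged and positive up to $v_0$, where it equals $\zeta P\varphi_\zeta$. The remaining momentum $P$ then lowers it linearly, exactly to zero. By Appendix A.2 this means $M_1^*=M_{cr}$.

Therefore $M_a^*\le\min(M_a,M_{cr})$ for every $a$, and

$$M_{BH}-M_{cr}=\sum_a(M_a-M_a^*)\ \ge\ \sum_{M_a>M_{cr}}(M_a-M_{cr}).$$

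This is the first inequality in Eq. (4.5). The second follows from $M_{BH}\le E$.
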